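\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title[A short construction of common hypercyclic subspaces]{A short construction of common hypercyclic subspaces for the derivative operator and the translation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Menet's theorem that the operators $\lambda D$ and $\mu T_a$ ($\lambda,\mu,a\ne0$) on the space of entire functions have a common hypercyclic subspace. The proof also shows that this subspace can be chosen to contain any given common hypercyclic vector.
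\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an operator, that is, a continuous linear self-map of a separable Fr\'echet space $X$. A vector $x$ is hypercyclic for $T$ when $\{T^nx:n\ge0\}$ is dense in $X$, and $\HC(T)$ stands for the set of these vectors. For a family $\F$ of operators, we write $\HC(\F)=\bigcap_{T\in\F}\HC(T)$. A common hypercyclic subspace for $\F$ is a closed infinite-dimensional subspace contained in $\HC(\F)\cup\{0\}$.

Closedness is the delicate requirement, even for one operator. By the work of Herrero~\cite{Her} and Bourdon~\cite{Bou}, a hypercyclic vector always generates a dense subspace contained in $\HC(T)\cup\{0\}$, whereas Montes-Rodr\'iguez~\cite{Mon} found operators with hypercyclic vectors and no hypercyclic subspace. Background on these questions can be found in~\cite{BM,GP}.

We work on the space $H(\C)$ of entire functions, whose topology is given by the norms
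\[p_r(f)=\max_{|z|\le r}|f(z)|\qquad(r=1,2,\dots).\]
Let $Df=f'$, $T_af=f(\cdot+a)$ and $\C^*=\C\setminus\{0\}$. From now on,
\[\F=\{\lambda D:\lambda\in\C^*\}\cup\{\mu T_a:\mu,a\in\C^*\}.\]
Hypercyclic vectors for $T_a$ and $D$ go back to Birkhoff~\cite{Bir} and MacLane~\cite{Mac}, and hypercyclic subspaces for the individual members of $\F$ were obtained in~\cite{BeMo,Pet,Shk1,Men1}. The theorems of Costakis and Sambarino~\cite{CS} and of Shkarin~\cite{Shk2} give $\HC(\F)\neq\emptyset$. B\`es and Menet~\cite{BesM} constructed a common hypercyclic subspace for the multiples of $D$, and Menet~\cite{Men2} then did so for the whole family $\F$.

The proof in~\cite{Men2} goes through two general criteria, taken or adapted from~\cite{BesM}. It requires a dense set and an auxiliary closed subspace on which the orbits tend to zero along long intervals of times. It also requires a version of the theorems of Costakis--Sambarino and Shkarin in which the approximations take place within these intervals.

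All this can be avoided if the times are not prescribed. We select a basis $(f_k)$ of the subspace inside the Herrero--Bourdon subspace of one vector of $\HC(\F)$. When $f_1,\dots,f_k$ are known, compactness provides finitely many times at which their linear combinations approach a given target, and the later vectors are chosen so as not to disturb these approximations. This is the scheme used by Barbosa~\cite{Bar} for a single operator on a Banach space, where the later vectors are approximate eigenvectors. Here they are perturbations of polynomials $z^dQ(z)$ of the kind used in~\cite[Section~2]{Men2}. The additional point is to let the compactness argument run over the parameters too, on pieces of $\F$ so small that all the translates considered at one step lie in a single disk, disjoint from the earlier ones.

This construction is carried out in Section~\ref{subspace}. It starts from the fact that $\HC(\F)\ne\emptyset$, which we reprove in Section~\ref{vector}. The only result of linear dynamics that we use without proof is the following standard reduction, which is also used in~\cite{Men2}. It is stated in this generality in~\cite[Theorems LM and CMP]{Shk2}. We denote the unit circle by $\T$.

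\begin{theorem}[Le\'on-Saavedra--M\"uller~\cite{LM}, Conejero--M\"uller--Peris~\cite{CMP}]\label{reduction}
Let $X$ be a separable complex Fr\'echet space.
\begin{enumerate}
\item[(i)] For every operator $T$ on $X$ and every $\zeta\in\T$, we have $\HC(\zeta T)=\HC(T)$.
\item[(ii)] If $(S_t)_{t\ge0}$ are operators on $X$ such that $S_0=I$, $S_{s+t}=S_sS_t$ and $(t,x)\mapsto S_tx$ is continuous, then $\HC(S_t)=\HC(S_1)$ for every $t>0$.
\end{enumerate}
\end{theorem}

We prove the following theorem, whose first assertion is~\cite[Theorem~1.3]{Men2}.

\begin{theorem}\label{main}
The family $\F$ has a common hypercyclic subspace. Moreover, every vector of $\HC(\F)$ belongs to such a subspace.
\end{theorem}

\section{Common hypercyclic vector for $\{\lambda D\}$ and $\{\mu T_a\}$}\label{vector}

We write $B(c,r)$ for the closed disk with centre $c$ and radius $r$, and we fix a countable set $\Y$ of polynomials which is dense in $H(\C)$. For each $n$, the maps $(\lambda,f)\mapsto(\lambda D)^nf$ and $(\mu,a,f)\mapsto(\mu T_a)^nf$ are continuous. Polynomial approximation will only be needed on disks.

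\begin{theorem}[Runge's Theorem]
Let $\Delta_0,\dots,\Delta_m$ be pairwise disjoint closed disks, let $h_0,\dots,h_m\in H(\C)$ and let $\varepsilon>0$. Then some polynomial $P$ satisfies $|P-h_j|<\varepsilon$ on $\Delta_j$ for each $j$.
\end{theorem}

Theorem~\ref{reduction} leads us to consider the families
\[\mathcal D_r=\{e^bD:b\in[-r,r]\}\quad\text{and}\quad\mathcal T_r=\{e^bT_w:b\in[-r,r],\ w\in\T\}.\]
The next lemma condenses the arguments of~\cite{CS} and~\cite[Section~3]{Shk2}. The harmonic series takes care of $b$, and points placed on concentric circles take care of $w$.

\begin{lemma}\label{cover}
Let $g,y$ be polynomials, let $r\ge1$ and $\varepsilon>0$, and let $\K$ be $\mathcal D_r$ or $\mathcal T_r$. There is a polynomial $f$ such that $p_r(f-g)<\varepsilon$ and such that, for every $T\in\K$, we have $p_r(T^nf-y)<\varepsilon$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ such that
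\begin{equation}\label{delta}
p_r(e^sT_hy-y)<\varepsilon/2\quad\text{whenever }|s|\le\delta\text{ and }|h|\le\delta.
\end{equation}
For an integer $q\ge1$ to be specified in each case, let
\[b_j=-r+\frac{\delta}{2q}\Big(1+\frac12+\dots+\frac1j\Big)\qquad(j\ge1),\]
and take $J$ with $b_J\ge r$. For every $b\in[-r,r]$, the least $j$ with $b\le b_j$ satisfies
\begin{equation}\label{sweep}
1\le j\le J\quad\text{and}\quad 0\le b_j-b\le\frac{\delta}{2jq}.
\end{equation}

\emph{The case $\K=\mathcal D_r$.} Let $V\varphi(z)=\int_0^z\varphi$. Since $p_r(V^my)\le p_r(y)r^m/m!$, we can take $q$ larger than the degrees of $g$ and $y$ and such that
\[\sigma:=\sum_{m\ge q}e^{rm}p_r(V^my)<\varepsilon/2.\]
Let $f=g+\sum_{k=1}^Je^{-b_kkq}V^{kq}y$. As $b_k\ge-r$, we have $p_r(f-g)\le\sigma$. Given $b\in[-r,r]$, take $j$ as in~\eqref{sweep} and $n=jq$. Then $D^n$ annihilates $g$ and the terms with $k<j$, so that
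\[(e^bD)^nf=e^{(b-b_j)n}y+\sum_{k=j+1}^Je^{(bj-b_kk)q}V^{(k-j)q}y.\]
By~\eqref{delta} and~\eqref{sweep}, the first term is within $\varepsilon/2$ of $y$ for the norm $p_r$. The sum has norm at most $\sigma$, because $bj-b_kk\le b_k(j-k)\le r(k-j)$ for $k>j$.

\emph{The case $\K=\mathcal T_r$.} Let $C=2r+3$, take an integer $N\ge2\pi C/\delta$ and let $q=CN$. For $1\le j\le J$ and $0\le l<jN^2$, let $l'\in\{0,\dots,N-1\}$ be the remainder of $l$ modulo $N$, and put
\[n_{j,l}=C(jN+l')\in[jq,2jq],\qquad z_{j,l}=n_{j,l}\exp\Big(\frac{2\pi il}{jN^2}\Big).\]
The moduli of these points are positive multiples of $C$. If two different pairs $(j,l)$ give the same modulus, they have the same $j$ and the same $l'$. The quotient of the two points is then a $jN$-th root of unity other than $1$, so their distance is at least $2jq\sin(\pi/(jN))\ge4C$. Hence the closed disks of radius $r+1$ centred at $0$ and at the points $z_{j,l}$ are pairwise disjoint. Runge's Theorem gives a polynomial $f$ with $p_r(f-g)<\varepsilon$ and
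\[p_{r+1}\big(T_{z_{j,l}}f-e^{-b_jn_{j,l}}y\big)<\tfrac{\varepsilon}{2}e^{-rn_{j,l}}\quad\text{for all }j,l.\]
Given $b\in[-r,r]$ and $w\in\T$, take $j$ as in~\eqref{sweep} and then $l$ such that $|w-z_{j,l}/n_{j,l}|\le\pi/(jN^2)$. Put $n=n_{j,l}$ and $h=nw-z_{j,l}$. We have $|h|\le2\pi C/N\le\delta<1$, and therefore
\[p_r\big((e^bT_w)^nf-e^{(b-b_j)n}T_hy\big)\le e^{bn}p_{r+1}\big(T_{z_{j,l}}f-e^{-b_jn}y\big)<\varepsilon/2.\]
Since $|b-b_j|n\le\delta$, we conclude by~\eqref{delta}.
\end{proof}

\begin{prop}[Costakis--Sambarino~\cite{CS}, Shkarin~\cite{Shk2}]\label{nonempty}
The set $\HC(\F)$ is non-empty.
\end{prop}

\begin{proof}
For $r\ge1$, $y\in\Y$ and $\K\in\{\mathcal D_r,\mathcal T_r\}$, consider the set
\[\{f\in H(\C):\text{for every $T\in\K$ there is $n\ge1$ with }p_r(T^nf-y)<1/r\}.\]
It is open, since its complement is the projection of a closed set along the compact set of parameters of $\K$. It is dense by Lemma~\ref{cover}, applied with any $r'\ge r$ and any $\varepsilon\le1/r$. By Baire's theorem, some $u$ belongs to all these sets. This $u$ is hypercyclic for $e^bD$ and $e^bT_w$ for all $b\in\R$ and $w\in\T$. Theorem~\ref{reduction}(ii), applied to $S_t=e^{bt}T_{tw}$, shows that $u\in\HC(\mu T_a)$ for all $\mu>0$ and $a\in\C^*$. Theorem~\ref{reduction}(i) then gives $u\in\HC(\F)$.
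\end{proof}

\section{Common hypercyclic subspace for $\{\lambda D\}$ and $\{\mu T_a\}$}\label{subspace}

Throughout this section, $u$ is an arbitrary vector of $\HC(\F)$ and
\[L=\{P(D)u:P\text{ is a polynomial}\}.\]
We begin with the Herrero--Bourdon argument.

\begin{lemma}\label{dense}
The subspace $L$ is dense in $H(\C)$, and $L\setminus\{0\}\subset\HC(\F)$.
\end{lemma}

\begin{proof}
The subspace $L$ is dense because it contains the orbit of $u$ under $D$. Each operator $D-\alpha I$ maps the space of polynomials onto itself, so $P(D)$ has dense range when $P\neq0$. Moreover $P(D)$ commutes with every $T\in\F$. The $T$-orbit of $P(D)u$ is thus the image under $P(D)$ of the $T$-orbit of $u$, and it is dense.
\end{proof}

For $f=\sum_{s\ge0}\alpha_sz^s$, let $\|f\|_r=\sum_{s\ge0}|\alpha_s|r^s$ and $\val(f)=\min\{s:\alpha_s\ne0\}$. Cauchy's inequalities give $p_r(f)\le\|f\|_r\le2p_{2r}(f)$, so these norms also define the topology of $H(\C)$. With them, the classical perturbation argument for basic sequences takes the following form.

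\begin{lemma}\label{basis}
Let $(P_k)_{k\ge1}$ be polynomials and $(f_k)_{k\ge1}$ entire functions such that, for every $k$,
\begin{equation}\label{close}
\val(P_{k+1})>\deg(P_k),\qquad\|P_k\|_1\ge1,\qquad\|f_k-P_k\|_k\le\tfrac12.
\end{equation}
Then $M=\overline{\spn}\{f_k:k\ge1\}$ is infinite-dimensional, and every $f\in M$ is the sum of a series $\sum_kc_kf_k$ such that $\sum_k|c_k|\,\|P_k\|_r<\infty$ for every $r$.
\end{lemma}

\begin{proof}
Let $E$ be the Fr\'echet space of scalar sequences $c$ for which all the norms $\nu_r(c)=\sum_k|c_k|\,\|P_k\|_r$ are finite. By~\eqref{close}, the numbers $A_r=\sup_k\|f_k-P_k\|_r$ are finite, $A_1\le\frac12$, and $\sum_k|c_k|\le\nu_1(c)$. Hence $Uc=\sum_kc_kf_k$ converges for every $c\in E$. Since the $P_k$ have no monomial in common, $\|\sum_kc_kP_k\|_r=\nu_r(c)$, and thus
\[\big|\,\|Uc\|_r-\nu_r(c)\big|\le A_r\nu_1(c).\]
It follows that $U$ is continuous, that $\nu_1(c)\le2\|Uc\|_1$, and that $\nu_r(c)\le\|Uc\|_r+2A_r\|Uc\|_1$. So $U$ is an isomorphism of $E$ onto its range. This range is complete, hence closed, hence equal to $M$.
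\end{proof}

We now cut $\F$ into compact pieces. Fix a countable collection of closed disks whose union is $\C^*$. For disks $B,B'$ in this collection, we call $\{\lambda D:\lambda\in B\}$ a \emph{derivative block} and $\{\mu T_a:\mu\in B,\ a\in B'\}$ a \emph{translation block}. There are countably many blocks and they cover $\F$. Each block is identified with its compact set of parameters.

\begin{prop}\label{construction}
Let $(\K_k)_{k\ge1}$ be a sequence of blocks and $(y_k)_{k\ge1}$ a sequence in $H(\C)$. There are polynomials $P_k$ and functions $f_k\in L$ satisfying~\eqref{close}, with $f_1$ a non-zero multiple of $u$, and there are finite sets $I_k$ of positive integers such that, for every $k$,
\begin{enumerate}
\item[(a)] if $T\in\K_k$, $g\in\spn\{f_1,\dots,f_k\}$ and $1/k\le\|g\|_1\le k$, then
\[p_k(T^ng-y_k)<1/k\quad\text{for some }n\in I_k;\]
\item[(b)] if $1\le r\le j<k$, $T\in\K_j$ and $n\in I_j$, then
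\[p_r(T^nf_k)\le\|P_k\|_{2r}.\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta_0=B(0,1)$. Whenever $\K_k$ is a translation block, we will also construct a closed disk $\Delta_k$, disjoint from all the earlier ones, such that
\begin{equation}\label{disk}
B(na,k)\subset\Delta_k\quad\text{for all $\mu T_a\in\K_k$ and $n\in I_k$}.
\end{equation}
We start with $f_1=2u/\|u\|_1$ and any polynomial $P_1$ with $\|f_1-P_1\|_1\le\frac12$, and then alternate the following two steps.

\emph{Choice of $I_k$, once $f_1,\dots,f_k$ are known.} Let $N\ge1$. The pairs $(T,g)$ considered in (a) form a compact set. For each of them, $g\in\HC(T)$ by Lemma~\ref{dense}. A dense orbit stays dense when finitely many points are removed, so $p_k(T^ng-y_k)<1/k$ for some $n\ge N$. For fixed $n$, this is an open condition on $(T,g)$. By compactness, (a) holds for some finite set $I_k\subset[N,\infty)$.

For a derivative block, we take $N=1$. For a translation block, $a$ ranges over a closed disk $B'$ which does not contain $0$, so there are $\omega\in\T$ and $\eta>0$ with $\re(\omega a)\ge\eta$ on $B'$. We choose $R$ such that $B(0,R)$ contains the earlier disks, and we take $N>(R+k)/\eta$. The union of the disks $B(na,k)$, for $a\in B'$ and $n\in I_k$, is then a compact subset of the open half-plane $\{z:\re(\omega z)>R\}$. It is therefore contained in a closed disk $\Delta_k$ lying in this half-plane, and $\Delta_k$ misses the earlier disks.

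\emph{Choice of $P_k$ and $f_k$, once $I_1,\dots,I_{k-1}$ are known.} Let $m$ be the largest element of $I_1\cup\dots\cup I_{k-1}$. Let $A\ge1$ be an upper bound for $|\lambda|^n$ and $|\mu|^n$, where $n\le m$ and $\lambda D$, $\mu T_a$ range over $\K_1\cup\dots\cup\K_{k-1}$. Choose $d>\deg(P_{k-1})$ such that
\[As^m\le2^{s-1}\quad\text{for every }s\ge d.\]
We apply Runge's Theorem with the constant $2$ on $\Delta_0$ and the constant $0$ on the other disks constructed so far. This gives a polynomial $Q$ such that $|Q(0)|\ge1$ and $|z^dQ(z)|\le1/(2A)$ on those other disks. Let
\[P_k(z)=z^dQ(z)=\sum_{s\ge d}\alpha_sz^s.\]
Then $\val(P_k)=d$ and $\|P_k\|_{2r}\ge\|P_k\|_1\ge1$ for every $r\ge1$.

Let $r,j,T,n$ be as in (b). If $T=\lambda D$, the choice of $d$ gives
\[p_r(T^nP_k)\le\sum_{s\ge d}|\alpha_s|As^mr^s\le\tfrac12\|P_k\|_{2r}.\]
If $T=\mu T_a$, then~\eqref{disk} gives
\[p_r(T^nP_k)\le A\max_{\Delta_j}|P_k|\le\tfrac12\le\tfrac12\|P_k\|_{2r}.\]
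These operators $T^n$ form an equicontinuous family, since their exponents and parameters are bounded. As $L$ is dense, we can pick $f_k\in L$ such that $\|f_k-P_k\|_k\le\frac12$ and $p_k(T^n(f_k-P_k))\le\frac12$ for all of them. Then (b) holds, and the induction can continue.
\end{proof}

It remains to observe that (a) takes care of the partial sums of a series $\sum_kc_kf_k$, while (b) takes care of its remainders.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{nonempty}, it suffices to find a common hypercyclic subspace containing a given $u\in\HC(\F)$. Choose a sequence $(\K_k,y_k)_{k\ge1}$ in which every pair formed by a block and an element of $\Y$ occurs infinitely often, and apply Proposition~\ref{construction}. The closed subspace $M=\overline{\spn}\{f_k:k\ge1\}$ contains $u$, and it is infinite-dimensional by Lemma~\ref{basis}.

Let $f\in M\setminus\{0\}$. Write $f=\sum_lc_lf_l$ as in Lemma~\ref{basis} and put $g_k=\sum_{l\le k}c_lf_l$. Since $g_k\to f\ne0$, we have $1/k\le\|g_k\|_1\le k$ for all large $k$. Let $T\in\F$, $y\in\Y$ and $r\ge1$. There are infinitely many such $k$ with $k\ge r$, $T\in\K_k$ and $y_k=y$. For each of them, let $n\in I_k$ be given by (a) for $T$ and $g_k$. Applying (b) to the functions $f_l$ with $l>k$, we get
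\[p_r(T^nf-y)\le p_k(T^ng_k-y)+\sum_{l>k}|c_l|\,p_r(T^nf_l)\le\frac1k+\sum_{l>k}|c_l|\,\|P_l\|_{2r}.\]
The right-hand side tends to $0$ as $k\to\infty$, by Lemma~\ref{basis}. The closure of the $T$-orbit of $f$ therefore contains the dense set $\Y$. Hence $f\in\HC(T)$ for every $T\in\F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} A. Barbosa, \emph{On the criterion for hypercyclic subspaces}, preprint (2026), arXiv:2612.05891.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BeMo} L. Bernal-Gonz\'alez and A. Montes-Rodr\'iguez, \emph{Non-finite dimensional closed vector spaces of universal functions for composition operators}, J. Approx. Theory 82 (1995), 375--391.

\bibitem{BesM} J. B\`es and Q. Menet, \emph{Existence of common and upper frequently hypercyclic subspaces}, J. Math. Anal. Appl. 432 (2015), 10--37.

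\bibitem{Bir} G. D. Birkhoff, \emph{D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres}, C. R. Acad. Sci. Paris 189 (1929), 473--475.

\bibitem{Bou} P. S. Bourdon, \emph{Invariant manifolds of hypercyclic vectors}, Proc. Amer. Math. Soc. 118 (1993), 845--847.

\bibitem{CMP} J. A. Conejero, V. M\"uller and A. Peris, \emph{Hypercyclic behaviour of operators in a hypercyclic $C_0$-semigroup}, J. Funct. Anal. 244 (2007), 342--348.

\bibitem{CS} G. Costakis and M. Sambarino, \emph{Genericity of wild holomorphic functions and common hypercyclic vectors}, Adv. Math. 182 (2004), 278--306.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Universitext, Springer, 2011.

\bibitem{Her} D. A. Herrero, \emph{Limits of hypercyclic and supercyclic operators}, J. Funct. Anal. 99 (1991), 179--190.

\bibitem{LM} F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of hypercyclic and supercyclic operators}, Integral Equations Operator Theory 50 (2004), 385--391.

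\bibitem{Mac} G. R. MacLane, \emph{Sequences of derivatives and normal families}, J. Analyse Math. 2 (1952), 72--87.

\bibitem{Men1} Q. Menet, \emph{Hypercyclic subspaces and weighted shifts}, Adv. Math. 255 (2014), 305--337.

\bibitem{Men2} Q. Menet, \emph{Existence of common hypercyclic subspaces for the derivative operator and the translation operators}, arXiv:1611.08564 (2016).

\bibitem{Mon} A. Montes-Rodr\'iguez, \emph{Banach spaces of hypercyclic vectors}, Michigan Math. J. 43 (1996), 419--436.

\bibitem{Pet} H. Petersson, \emph{Hypercyclic subspaces for Fr\'echet space operators}, J. Math. Anal. Appl. 319 (2006), 764--782.

\bibitem{Shk1} S. Shkarin, \emph{On the set of hypercyclic vectors for the differentiation operator}, Israel J. Math. 180 (2010), 271--283.

\bibitem{Shk2} S. Shkarin, \emph{Remarks on common hypercyclic vectors}, J. Funct. Anal. 258 (2010), 132--160; arXiv:1209.1213.

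\end{thebibliography}

\end{document}
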